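# Exact theory of the optimal low-resolution descriptions of a Hopfield network

Claude

*Autonomous unpublished manuscript*

## Abstract

Minimising the mapping entropy selects, from sampled states alone, the most informative subsets of the units of a system. Simulations of a Hopfield network with 100 neurons have shown that the selected neurons are strongly coupled when few are retained and weakly coupled when many are, with a third regime in between. Here we analyse this optimisation exactly in the large-network limit, for a fixed number of memories, any temperature in the retrieval phase, and independent samples equilibrated within the memory basins. We prove that a crossover at finite subset size can occur only between two sharp thresholds in the sample size. Within this window it occurs almost surely for three or more random memories. We locate it up to an additive constant and identify the optimal mappings on both sides. Near the upper threshold we prove that there are exactly three regimes and determine their boundaries. We also obtain the least mapping entropy in closed form when a finite fraction of the neurons is retained.

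## I. Introduction

A large network can seldom be inspected in full, so one needs a criterion for choosing which units to observe. One such criterion is the mapping entropy [1,2], which measures the statistical information lost by discarding the other units. Its minimisation, known as the mapping entropy optimisation workflow (MEOW), has been applied to proteins [3], to spin and financial data [4], and to the hidden layers of trained networks [5].

Aldrigo, Menichetti and Potestio [6] applied MEOW to the Hopfield model [7]. Their main finding, obtained by simulated annealing at $N=100$, is that the optimal subsets fall into three regimes. Small subsets have low resolution and strong internal couplings. Large subsets have high resolution and weak internal couplings. In between, subsets of very different resolution are about equally informative.

This evidence is numerical, as is that of the later study [5]. On the analytical side, it is known that for exhaustive samples MEOW minimises the resolution, and departures from this rule have been attributed to the limited number of observed states [4,6]. To our knowledge, it has not been established whether the three regimes are properties of the true minimisers, whether they survive at large $N$, or what fixes their boundaries.

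In this work we answer these questions for samples equilibrated within the memory basins. The mapping entropy compares a sample with the list of its *distinct* states. We show that this list looks locally like a sample at a higher temperature, in which the memories carry different weights. Weakly coupled neurons can detect the change of weights, because they tell the memories apart. They also pay a cost for confusing the memories, which decays exponentially with their number. The crossover occurs where gain and cost balance.

We build on the classical analysis of retrieval states [8], on Külske's calculation of their random weights [9], and on the description of Hopfield marginals as mixtures of product measures [10,11]. Counting distinct states is an occupancy problem [12], and exponential tilting was used for such problems by Bertoin [13].

Section II defines the model and the observables. Section III A derives the limiting mapping entropy of every subset of fixed size, and Sec. III B determines the optimal subsets. Section IV discusses the scope of the results.

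## II. Materials and Methods

### A. The Hopfield model

We consider $N$ neurons $\sigma_i=\pm1$, a fixed number $p\ge2$ of binary memories $\xi^\mu$, and Hebbian couplings $J_{ij}=\xi_i\cdot\xi_j/N$. The vector $\xi_i=(\xi_i^1,\dots,\xi_i^p)$ is the *type* of neuron $i$. With $M=\sum_i\xi_i\sigma_i\in\mathbb R^p$, the Boltzmann weight is proportional to $e^{\beta|M|^2/2N}$. Throughout, $\beta>1$.

Let $\eta(u)$ be the entropy of a $\pm1$ variable of mean $u$, and put $\beta_u=\operatorname{artanh}(u)/u$. Note that $\beta_u(1-u^2)<1$ for $0<u<1$. The retrieval overlap $m$ solves $\beta_m=\beta$. We write

$$h=\beta m,\qquad f=\eta(m)+\frac{\beta m^2}{2},\qquad \gamma(u)=\frac{u^2}{2[1-\beta_u(1-u^2)]}.$$

The basin of memory $\mu$ consists of the states for which $|M_\mu|$ is largest, with ties assigned to the lowest index. The data are $L=\lceil e^{rN}\rceil$ independent draws from

$$\pi(\sigma)=\frac{w_\mu}{Z_\mu}\,e^{\beta|M|^2/2N},\qquad \sigma\text{ in basin }\mu. \tag{1}$$

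Here $Z_\mu$ is the partition function of the basin and $w_\mu$ is its probability. Two choices are of particular interest:

- *Gibbs sampling*, with $w_\mu\propto Z_\mu$.
- *Equal-weight sampling*, with $w_\mu=1/p$. This idealises independent runs that each equilibrate around a randomly chosen memory.

As $N\to\infty$, we assume that the $w_\mu$ have positive limits, that each type has limiting frequency $2^{-p}$, and that the limits

$$g_{\mu\nu}=\lim N^{-1/2}\sum_i\xi_i^\mu\xi_i^\nu\qquad(\mu\ne\nu)$$

exist. We set $g_{\mu\mu}=0$ and $G_\mu=\sum_\nu g_{\mu\nu}^2$.

For independent unbiased memories these limits hold in law, and the $g_{\mu\nu}$ with $\mu<\nu$ are independent standard Gaussians. Skorokhod's representation therefore covers this case. "Almost surely" will refer to the Gaussian law of $g$.

### B. Mapping entropy and decimation mappings

A decimation mapping is a set $A$ of $n$ retained neurons, whose state is denoted by $\Psi$. Let $\hat\pi$ be the empirical distribution, $\hat P$ its marginal on $A$, and $\Omega(\Psi)$ the number of distinct observed states that project onto $\Psi$. The resolution is the entropy $H_S=H(\hat P)$. The mapping entropy is [4,6]

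$$S_{map}(A)=\sum_\sigma\hat\pi(\sigma)\ln\frac{\hat\pi(\sigma)\,\Omega(\Psi_\sigma)}{\hat P(\Psi_\sigma)}=H_S-H(\hat\pi)+\sum_\Psi\hat P(\Psi)\ln\Omega(\Psi). \tag{2}$$

Let $\hat u$ be the uniform distribution on the distinct observed states, and $\hat U\propto\Omega$ its marginal. With $D$ the Kullback–Leibler divergence, Eq. (2) becomes

$$S_{map}(A)=D(\hat\pi\|\hat u)-D(\hat P\|\hat U). \tag{3}$$

The first term does not depend on $A$.

To describe a mapping we use

$$K_{\mu\nu}=\sum_{i\in A}\xi_i^\mu\xi_i^\nu,\qquad y_\mu=\sum_{i\in A}\xi_i^\mu\sigma_i .$$

Two memories coincide on $A$ up to sign exactly when $|K_{\mu\nu}|=n$. This relation partitions the memories into blocks, and we call the partition $\mathcal P(A)$.

- $A$ is **aligned** if there is a single block. Equivalently, every retained pair has the maximal coupling $|J_{ij}|=p/N$.
- $A$ is **resolving** if every block is a single memory.

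For each fixed $n$ and large $N$, aligned mappings exist. So do *balanced* mappings, with $|K_{\mu\nu}|<2^p$ for all $\mu\neq\nu$: take $\lfloor n/2^p\rfloor$ neurons of every type and choose the rest arbitrarily.

Below, $c$ and $C$ are positive constants that may change from line to line. We use standard information inequalities [14] freely.

## III. Results and Discussion

### A. The mapping entropy landscape of a large network

#### 1. Dependence on the sample size

For $\eta(m)<r<f$, define

$$a=\sqrt{2(f-r)/\beta}\in(0,m),\qquad \beta'=\beta_a<\beta,\qquad h'=\beta'a<h .$$

The number $a$ is the overlap at which a state is expected to be seen about once. Since $M_\mu$ lives on a lattice, we let $N\to\infty$ along a sequence on which $N(1-a)$ converges modulo 2, with limit $k_0$. Every sequence has such a subsequence, and the results hold for every $k_0$.

Define a second set of normalised weights by

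$$v_\mu\propto\sum_{k\in k_0+2\mathbb Z}e^{-h'k}\,\mathbb E\Big[1-\exp\big(-\Lambda_\mu e^{\beta ak+\beta|x|^2/2}\big)\Big], \tag{4}$$

$$\Lambda_\mu=\tfrac12\,w_\mu\,[1-\beta(1-m^2)]^{p/2}\,e^{-\beta\gamma(m)G_\mu}.$$

Here $x\in\mathbb R^{p-1}$ is Gaussian, with mean $(ag_{\mu\nu})_{\nu\ne\mu}$ and covariance $(1-a^2)\,\mathrm{Id}$. Introduce two joint laws of a memory index and a reduced state:

$$P(\mu,\Psi)=\frac{w_\mu\cosh(hy_\mu)}{(2\cosh h)^n},\qquad U(\mu,\Psi)=\frac{v_\mu\cosh(h'y_\mu)}{(2\cosh h')^n}. \tag{5}$$

Let $I(A)$ be the mutual information between $\mu$ and $\Psi$ under $P$, and put

$$\Delta=D(w\|v),\qquad R(A)=\mathbb E_P\ln\frac{P(\mu|\Psi)}{U(\mu|\Psi)} .$$

**Theorem 1.** *The following hold in probability as $N\to\infty$, uniformly in $A$. In (ii) and (iii), $n$ is fixed and $A_0$ is any aligned mapping of size $n$.*

*(i) If $r<\eta(m)$, then $S_{map}(A)\to0$ for mappings of every size.*

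*(ii) If $\eta(m)<r<f$, then*

$$S_{map}(A)-S_{map}(A_0)=R(A)-\Delta+o(1). \tag{6}$$

*(iii) If $r>f$, then $S_{map}(A)-S_{map}(A_0)=I(A)+o(1)$, and $I(A)>0$ unless $A$ is aligned.*

*In cases (ii) and (iii), $H_S(A)-H_S(A_0)=I(A)+o(1)$.*

Thus a crossover at fixed $n$ requires $\eta(m)\le r\le f$. The window is wide, since $f>\ln2$. At the temperature $\beta^{-1}=0.2$ of Ref. [6], it extends from about $5\times10^{-4}$ to about $2.5$. For comparison, a thousand samples at $N=100$ give $r\approx0.07$.

We first collect the estimates needed for the proof. Fix $\mu$ and $u\in(0,1)$. Let $\mathbb P_u$ be the product measure with means $u\xi^\mu_i$, and $e_\mu$ the $\mu$th unit vector. Set

$$X=(M-Nue_\mu)/\sqrt N,\qquad k=M_\mu-Nu .$$

For every state,

$$1=\mathbb P_u(\sigma)\,e^{N\eta(u)-\beta_uuk},\qquad \frac{|M|^2}{2N}=\frac{Nu^2}{2}+uk+\frac{|X|^2}{2}. \tag{7}$$

**Lemma 1.** *The following hold for large $N$.*

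*(a) For each $\delta>0$, the states with $M/N$ farther than $\delta$ from all the points $\pm ue_\nu$ contribute at most $e^{N[\eta(u)+\beta_uu^2/2-c]}$ to $\sum_\sigma e^{\beta_u|M|^2/2N}$.*

*(b) If $0<b<1/(1-u^2)$ and $\delta$ is small, then $\mathbb E_u[e^{b|X|^2/2};\,|X|\le\delta\sqrt N]\le C$. Restricted further to any single value of $k$, this expectation is at most $C/\sqrt N$.*

*(c) Under $\mathbb P_u$, $X$ converges to a Gaussian of mean $(ug_{\mu\nu})_\nu$ and covariance $(1-u^2)\,\mathrm{Id}$. For bounded admissible $k$, $\sqrt N\,\mathbb P_u(k)$ tends to a positive constant independent of $k$ and $\mu$. Given such a $k$, the components $X_\nu$ with $\nu\neq\mu$ keep the same Gaussian limit. Conditioning on finitely many spins changes none of these limits.*

*Proof.* (a) This is the argument behind the dominance of pure retrieval states [8]. Put $b=\beta_u$. In the identity $\sum_\sigma e^{bx\cdot M}=\prod_i2\cosh(b\,\xi_i\cdot x)$, keep only the states with $M=Nx$. Their contribution to the sum in (a) is then at most $e^{N\Phi(x)+o(N)}$, uniformly on $[-1,1]^p$, where

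$$\Phi(x)=2^{-p}\sum_{\xi\in\{\pm1\}^p}\ln2\cosh(b\,\xi\cdot x)-\frac{b|x|^2}{2}\;\le\;\ln2\cosh(b|x|)-\frac{b|x|^2}{2}. \tag{8}$$

The inequality follows from the strict concavity of $s\mapsto\ln\cosh\sqrt s$. Equality requires $(\xi\cdot x)^2$ to be constant, so that $x$ lies on a coordinate axis. The right-hand side is maximal only at $|x|=u$, where it equals $\eta(u)+bu^2/2$. Since $M$ takes at most $(N+1)^p$ values, compactness gives (a).

(b) Choose $\tau$ with $1-u^2<\tau<1/b$. For a unit vector $e$ and $0\le s\le\delta\sqrt N$, tilt $\mathbb P_u$ by $\exp(s\,e\cdot X/\tau)$. Each local field changes by $O(\delta)$. Hence the variance of $e\cdot X$ stays below $\tau$ along the tilt, while its untilted mean is bounded. The exponential Markov inequality gives

$$\mathbb P_u(e\cdot X\ge s)\le e^{-s^2/2\tau+Cs}.$$

Under the tilted law, $M_\mu$ is a sum of independent signs with variances bounded below. By Fourier inversion its atoms are at most $C/\sqrt N$, so prescribing $k$ multiplies the bound by this factor.

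Finally, $|X|\ge s$ implies $e\cdot X\ge(1-\epsilon)s$ for some $e$ in a fixed finite net of the sphere. Take $(1-\epsilon)^2/\tau>b$ and integrate the tail.

(c) The first two statements are the central and local limit theorems. Given $k$, the sites where $\sigma_i\ne\xi_i^\mu$ form a uniform random subset containing a fraction $(1-u)/2+o(1)$ of all sites. The third statement is therefore the central limit theorem for sampling without replacement from a bounded population [15], applied to each linear combination of the $X_\nu$. Removing finitely many sites does not affect these arguments. ∎

*Proof of Theorem 1.* Apply Eq. (7) with $u=m$, so that the terms linear in $k$ cancel. Lemma 1(a) restricts $Z_\mu$ to neighbourhoods of $\pm me_\mu$. Part (b), with $b>\beta$, gives uniform integrability, and part (c) reduces the sum to a Gaussian integral:

$$Z_\mu\sim2e^{Nf}\,[1-\beta(1-m^2)]^{-p/2}\,e^{\beta\gamma(m)G_\mu}. \tag{9}$$

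This recovers the random Gibbs weights of Ref. [9]. The same calculation with $\Psi$ prescribed shows that the marginal of $\pi$ tends to $P(\Psi)$. It also follows that, within constant factors and for all states,

$$L\pi(\sigma)\asymp\exp\big[N(r-f)+\beta|M|^2/2N\big]. \tag{10}$$

(i) By Eq. (3), $0\le S_{map}\le\ln L-H(\hat\pi)$. The right-hand side is the sample average of the logarithm of the multiplicity. By Jensen's inequality its expectation is at most $\mathbb E_\pi\ln(1+L\pi(\sigma))$.

Outside an event of exponentially small probability, $|M|\le N(m+\delta)$. There Eq. (10) makes $L\pi$ exponentially small, provided $\delta$ is small. On the exceptional event the logarithm is $O(N)$. Hence the expectation tends to zero.

(ii) A state is observed with probability $q(\sigma)=1-(1-\pi(\sigma))^L$. Since $q\le\min(1,L\pi)$, for every $b\in[0,\beta]$ we have

$$q\le(L\pi)^{b/\beta}\le C\exp\big[b\,(|M|^2/2N-Na^2/2)\big]. \tag{11}$$

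Take $b=\beta'$ and use Lemma 1(a) with $u=a$. The states away from all the points $\pm ae_\mu$ then contribute at most $e^{N[\eta(a)-c]}$ to $\mathbb E\,\Omega(\Psi)$. By Eq. (7), the neighbourhood of $ae_\mu$ contributes

$$e^{N\eta(a)}\sum_ke^{-h'k}\,\mathbb E_a\big[q;\ \Psi,\ k,\ |X|\le\delta\sqrt N\big]. \tag{12}$$

For $k\ge0$ use $q\le1$. For $k<0$ use Eq. (11) with $b$ slightly larger than $\beta'$. By Lemma 1(b), the $k$th term of the sum is at most $CN^{-1/2}e^{-c|k|}$. We may therefore multiply the sum by $\sqrt N$ and take the limit term by term.

Uniformly in the state, $q=1-e^{-L\pi}+o(1)$. Moreover, Eq. (9) gives $L\pi\sim\Lambda_\mu e^{\beta ak+\beta|X|^2/2}$. Applying Lemma 1(c) and summing over $\mu$ and both signs, we obtain

$$\mathbb E\,\Omega(\Psi)\sim C\,N^{-1/2}e^{N\eta(a)}\,U(\Psi),$$

with $C$ independent of $A$ and $\Psi$. The expectations of $\Omega$ and $\hat P$ depend on $A$ only through the types of its neurons. There are finitely many possibilities, so their convergence is uniform.

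The indicators that two different states are observed are negatively correlated, because $1-\pi(\sigma)-\pi(\sigma')\le(1-\pi(\sigma))(1-\pi(\sigma'))$. Hence $\operatorname{Var}\Omega\le\mathbb E\,\Omega$. Also $\operatorname{Var}\hat P\le1/L$. Both relative variances are exponentially small, while there are at most $(2N)^n$ pairs $(A,\Psi)$. Chebyshev's inequality gives $\hat P-P\to0$ and $\hat U-U\to0$, uniformly.

Now expand the divergence between the joint laws (5) by the chain rule, in both orders:

$$D(P_\Psi\|U_\Psi)+R(A)=\Delta+\sum_\mu w_\mu\,D\big(P(\cdot|\mu)\,\|\,U(\cdot|\mu)\big).$$

The substitution $\sigma_i\to\xi_i^\mu\sigma_i$ shows that the last sum depends on $A$ only through $n$. For aligned mappings, $\mu$ and $\Psi$ are independent under both laws, so $R(A_0)=\Delta$. Equation (3) now gives Eq. (6).

The same substitution shows that the conditional entropy $H(\Psi|\mu)$ equals the limiting resolution of $A_0$. This proves the statement about $H_S$.

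(iii) By Eq. (10), the probability that some state is unobserved is at most $2^N\exp(-ce^{N(r-f)})\to0$. So $\Omega\equiv2^{N-n}$ with high probability, and Eq. (2) reduces differences of $S_{map}$ to differences of $H_S$.

It remains to show that $I(A)>0$. Let $B$ be the block containing $\mu$ in an arbitrary partition of the memories. Suppose that some block contains two memories with $|K_{\mu\nu}|<n$. Then $\xi_i^\mu\xi_j^\mu$ is nonconstant on that block for some $i,j\in A$. Since $\mathbb E_P[\sigma_i\sigma_j|\mu]=m^2\xi_i^\mu\xi_j^\mu$, Pinsker's inequality gives

$$I(\mu;\Psi|B)\ge I(\mu;\sigma_i\sigma_j|B)\ge2m^4w_{\min}^2 . \tag{13}$$

The one-block partition gives the claim. ∎

#### 2. Weights of the memories among the distinct states

Since $R\ge0$, Eq. (6) shows that a mapping can improve on the aligned ones only if $v\ne w$. The $O(N^{-1/2})$ overlaps between random memories are enough to ensure this.

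**Proposition 1.** *Let $\eta(m)<r<f$. As $a\to0$, uniformly in $k_0$,*

$$v_\mu\to v_\mu^0\propto w_\mu^{1/\beta}\,e^{[3/4-\gamma(m)]G_\mu}. \tag{14}$$

*For $p\ge3$ random memories, under Gibbs or equal-weight sampling, the ratios $w_\mu/v_\mu$ are almost surely pairwise distinct. So are the ratios $w_\mu/v^0_\mu$.*

*Proof.* Put $\theta=\beta'/\beta\in(0,1)$ and $\psi(s)=e^{-\theta s}(1-e^{-e^s})$. The sum over $k$ in Eq. (4), evaluated at $\Lambda=\Lambda_\mu e^{\beta|x|^2/2}$, is

$$V(\Lambda)=\Lambda^\theta\sum_k\psi(\beta ak+\ln\Lambda).$$

The last sum is a positive continuous periodic function of $\ln\Lambda$. As $a\to0$, its product with $2\beta a$ is a Riemann sum that converges to a constant, uniformly in the offset. Integrating $\Lambda^\theta$ over $x$ therefore gives

$$v_\mu\propto\chi_\mu\,w_\mu^\theta\,e^{\beta'[\gamma(a)-\gamma(m)]G_\mu}. \tag{15}$$

Here $\chi_\mu$ lies between two positive constants independent of $g$, and $\chi_\mu/\chi_\nu\to1$ as $a\to0$.

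Next, the power series of $\operatorname{artanh}$ gives

$$\beta_u=\sum_{j\ge0}\frac{u^{2j}}{2j+1},\qquad \frac1{\gamma(u)}=\sum_{j\ge0}\frac{4u^{2j}}{(2j+1)(2j+3)} .$$

Thus $\gamma(0)=3/4$, which proves Eq. (14), and $\gamma$ is strictly decreasing. The product $\beta_u\gamma(u)$ is the average of $(2j+3)/4$ weighted by the terms of the second series, so it is strictly increasing.

By Eqs. (9) and (15),

$$\ln\frac{w_\mu v_\nu}{w_\nu v_\mu}=c_*\,(G_\mu-G_\nu)+\ln\frac{\chi_\nu}{\chi_\mu}.$$

For Gibbs sampling, $c_*=\beta\gamma(m)-\beta'\gamma(a)>0$. For equal weights, $c_*=\beta'[\gamma(m)-\gamma(a)]<0$. When $p\ge3$, $G_\mu-G_\nu$ is an unbounded function of $g$, so the left-hand side is not identically zero.

It is also real analytic in $g$. Indeed, $V$ is analytic for $\operatorname{Re}\Lambda>0$, where $|V(\Lambda)|\le C|\Lambda|^\theta$. Because $\beta'(1-a^2)<1$, the Gaussian integral converges locally uniformly for $g$ in a complex neighbourhood of any real point. The zero set therefore has measure zero. For $v^0$, the displayed identity holds with $a=0$ and without its last term. ∎

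### B. Decimation regimes

From now on $\eta(m)<r<f$. In the next two subsections the limit $N\to\infty$ is taken first, and *optimal* means minimising $R$ at fixed $n$. Since $R$ takes finitely many values, Theorem 1 implies that, with probability tending to one, every minimiser of the empirical $S_{map}$ is optimal in this sense.

#### 1. Location of the crossover and structure of the optimal mappings

For a partition $\mathcal P$, let $w_B$ and $v_B$ be the total weights of a block, and put $\Delta_{\mathcal P}=\sum_Bw_B\ln(w_B/v_B)$. Let $\Delta_*$ be the minimum of $\Delta-\Delta_{\mathcal P}$ over all partitions other than the finest. By the log-sum inequality, $\Delta_*>0$ exactly when the ratios $w_\mu/v_\mu$ are distinct. Finally, define

$$\lambda=\min(h',h/2),\qquad z=\frac{\cosh(h-2\lambda)}{\cosh h}<1,\qquad \zeta(d)=\begin{cases}z^d,&h'\le h/2,\\ z^d/\sqrt d,&h'>h/2.\end{cases}$$

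**Theorem 2.** *There is a constant $C$, depending only on $p$, $h$, $h'$ and a lower bound on the weights $w_\mu,v_\mu$, such that for every $n\ge2$:*

*(a) If $\Delta<\zeta(n/2)/C$, the optimal mappings are exactly the aligned ones.*

*(b) If $\Delta>C\zeta(n/2)$, no aligned mapping is optimal.*

*(c) If $\Delta_*>C\zeta(n/2)$, every optimal mapping is resolving and satisfies*

$$|K_{\mu\nu}|\le C\quad(\mu\ne\nu),\qquad H(w)-C\zeta(n/2)\le I(A)\le H(w).$$

*Proof.* Let $\mathcal P=\mathcal P(A)$, and let $B$ be the block of $\mu$. Given $B$, the state $\Psi$ carries no further information on $\mu$ under either law. Hence

$$R=\Delta-\Delta_{\mathcal P}+\tilde R,\qquad \tilde R=\sum_\Psi P(\Psi)\,D_\Psi, \tag{16}$$

where $D_\Psi$ is the divergence between the posteriors $P(B|\Psi)$ and $U(B|\Psi)$.

Suppose that $A$ is not aligned. Let $d$ be the minimum of $(n-|K_{\mu\nu}|)/2$ over memories in different blocks, so that $1\le d\le n/2$. Using a Chernoff tilt [16], we will show that

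$$c\,\zeta(\max\{d,n/3\})\le\tilde R\le\tilde R+H(B|\Psi)\le C\zeta(d). \tag{17}$$

*Upper bound.* We have $\tilde R+H(B|\Psi)=-\mathbb E_P\ln U(B|\Psi)$. By spin-flip symmetry we may compute this with $\Psi$ drawn from the product measure of means $m\xi_i^\mu$. Moreover,

$$-\ln U(B|\Psi)\le\sum_{\nu\notin B}\sum_\pm\varphi(y_\mu\pm y_\nu),\qquad \varphi(Y)=\ln\big(1+e^{-h'Y}/v_{\min}\big).$$

Each $Y=y_\mu\pm y_\nu$ is twice a sum of $d'\ge d$ independent signs in a field $h$. Let $Q$ be their law in the field $h-2\lambda$. Then

$$\mathbb E\,\varphi(Y)=z^{d'}\,\mathbb E_Q\big[e^{\lambda Y}\varphi(Y)\big].$$

If $\lambda=h'$, the last integrand is bounded. Otherwise it is summable over the integers, and the signs are unbiased under $Q$, so the atoms of $Y$ are at most $C/\sqrt{d'}$. This proves the upper bound.

*Lower bound.* Take a pair $\mu,\nu$ attaining $d$. Changing the sign of $\xi^\nu$ if necessary, we may assume that they differ on exactly $d$ retained sites. Let $Q$ be the product law with fields $(h-2\lambda)\xi_i^\mu$ on these sites and $h\xi_i^\mu$ on the others. With $Y=y_\mu-y_\nu$,

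$$P(\Psi)\ge\tfrac12w_{\min}\,z^d\,e^{\lambda Y}Q(\Psi). \tag{18}$$

Put $\tilde m=\tanh(h-2\lambda)\in[0,m)$. The mean of $\Psi$ under $Q$ is $\frac{m+\tilde m}2\xi^\mu+\frac{m-\tilde m}2\xi^\nu$. Consequently, for any memory $\alpha$ in a third block,

$$\mathbb E_Qy_\mu\ge m(n-d),\qquad \mathbb E_Qy_\nu\ge(m-\tilde m)n/2,\qquad |\mathbb E_Qy_\alpha|\le m(n-2d).$$

Let $\mathcal E$ be the event that all the $y$'s lie within $n^{2/3}$ of their means and that, in addition,

- $Y\ge0$, if $h'\le h/2$;
- $Y\in\{0,2\}$, if $h'>h/2$.

For large $n$, Hoeffding's inequality and the central binomial estimate give $z^dQ(\mathcal E)\ge c\,\zeta(d)$. On $\mathcal E$ we have $y_\mu\ge y_\nu\ge4$ and $\max_\alpha|y_\alpha|\le y_\mu+\ell$. Here $\ell=0$ if $d\ge n/4$, and $\ell=2n^{2/3}$ otherwise.

Let $\Psi'$ be obtained from $\Psi$ by flipping one fixed site at which the two memories differ. This moves $y_\mu$ and $y_\nu$ by 2 in opposite directions. Writing $B_\mu,B_\nu$ for the two blocks,

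$$\ln\frac{P(B_\mu|\Psi)}{U(B_\mu|\Psi)}-\ln\frac{P(B_\nu|\Psi)}{U(B_\nu|\Psi)}=\text{const}+F(y_\mu)-F(y_\nu),\qquad F(y)=\ln\frac{\cosh hy}{\cosh h'y}. \tag{19}$$

For $y\ge2$ we have $F'(y)\ge c_0:=(h-h')\tanh2h$. So, for $\Psi\in\mathcal E$, the expression (19) changes by at least $4c_0$ between $\Psi$ and $\Psi'$. One of the four logarithms involved therefore has modulus at least $c_0$.

All four $U$-posteriors are at least $c\,e^{-h'(Y+\ell)}$. The inequality $D(P\|U)\ge\sum(\sqrt P-\sqrt U)^2$ then yields

$$D_\Psi+D_{\Psi'}\ge c\,e^{-h'(Y+\ell)}.$$

The flip is a bijection, and $P(\Psi')\ge e^{-2h}P(\Psi)$. Summing over $\mathcal E$ with Eq. (18) gives $\tilde R\ge c\,\zeta(d)e^{-h'\ell}$. This implies the lower bound in Eq. (17), since $\zeta(n/4)e^{-2h'n^{2/3}}\ge c\,\zeta(n/3)$.

For bounded $n$, take $\Psi$ and $\Psi'$ to be the restrictions of $\xi^\mu$ and $\xi^\nu$. Then Eq. (19) changes by $2[F(n)-F(n-2d)]>0$, and the same reasoning gives $\tilde R\ge c$.

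*Conclusion.* Aligned mappings have $R=\Delta$, and all others have $R\ge c\,\zeta(n/2)$. This proves (a).

For $n\ge2^{p+1}$, a balanced mapping is resolving and has $R\le C\zeta(n/2)$. For smaller $n$, enlarging $C$ makes the hypotheses of (b) and (c) void, because $\Delta\le-\ln v_{\min}$. This proves (b).

Under the hypothesis of (c), a non-resolving mapping has $R\ge\Delta_*$ and loses to a balanced one. An optimal mapping thus satisfies $\zeta(\max\{d,n/3\})\le C\zeta(n/2)$, which forces $d\ge n/2-C$. Finally, $I=H(w)-H(\mu|\Psi)$, and Eq. (17) bounds the last term. ∎

The aligned regime therefore ends within a bounded distance of the solution $n_c$ of

$$\zeta(n_c/2)=\Delta,\qquad\text{so that}\qquad n_c\sim\frac{2\ln(1/\Delta)}{\ln(1/z)}\quad\text{as }\Delta\to0 .$$

By Proposition 1, case (c) almost surely applies for all large $n$ when $p\ge3$, at every temperature below the critical one and every $r$ in the window. The optimal resolution then exceeds that of an aligned mapping by $H(w)$, up to exponentially small terms. For equal weights, **the resolution gap is $\ln p$**.

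The theorem also determines the couplings. Let $J_{\rm in}$ be the root-mean-square coupling among retained neurons, and $J_{\rm out}$ that between retained and discarded neurons. Define

$$\rho_2=\frac{J_{\rm in}-J_{\rm out}}{J_{\rm in}+J_{\rm out}},$$

the quadratic analogue of the semi-dispersion of Ref. [6]. We have $N^2J_{\rm out}^2\to p$. The identity $\sum_{i,j\in A}(\xi_i\cdot\xi_j)^2=\sum_{\mu,\nu}K_{\mu\nu}^2$, which underlies the Welch bound [17], gives

$$N^2J_{\rm in}^2=p\,\frac{n-p}{n-1}+\frac{\sum_{\mu\ne\nu}K_{\mu\nu}^2}{n(n-1)} .$$

Hence

$$\rho_2=\frac{\sqrt p-1}{\sqrt p+1}\ \text{ in case (a)},\qquad \rho_2=-\frac{p-1}{4n}+O(n^{-2})\ \text{ in case (c)}.$$

The first value is the largest possible, and the second is the smallest possible to this order. The negative sign reflects the bound $K_{\mu\nu}=O(1)$, whereas a random subset has $K_{\mu\nu}$ of order $\sqrt n$.

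#### 2. Exact solution of the intermediate regime

As $r$ approaches $f$, the crossover moves to $n$ of order $1/a$, and its internal structure can be resolved. For a partition of the memories, define

$$\Gamma_t(\mathcal P)=\sum_{B\in\mathcal P}w_B\ln\frac{v^0_B+(1-v^0_B)\operatorname{sech}t}{w_B}. \tag{20}$$

**Theorem 3.** *Let $a\to0$ and $n\to\infty$, with $nma\to t\in(0,\infty)$.*

*(a) We have $\min_AR(A)-\Delta\to\min_{\mathcal P}\Gamma_t(\mathcal P)$. For optimal $A$, the partition $\mathcal P(A)$ is eventually a minimiser of $\Gamma_t$, and $K_{\mu\nu}/n\to0$ between its different blocks.*

*(b) Suppose that $p\ge3$ and that the ratios $w_\mu/v^0_\mu$ are distinct. Then there are thresholds $0<t_1<t_2<\infty$ such that the optimal mappings are eventually:*

- *aligned, for $t<t_1$;*
- *neither aligned nor resolving, for $t_1<t<t_2$;*
- *resolving, for $t>t_2$.*

*Here $t_1$ is the smallest zero of $\Gamma_t(\mathcal P)$ over partitions with at least two blocks. The threshold $t_2$ is the largest $t$ at which the finest partition ties with another.*

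*Proof.* (a) The definitions give

$$R-\Delta=I(A)+\mathbb E_P\ln\frac{\sum_\nu v_\nu\cosh(h'y_\nu)}{\cosh(h'y_\mu)}. \tag{21}$$

Take any sequence of mappings, and pass to a subsequence on which $K_{\mu\nu}/n\to\omega_{\mu\nu}$ and $\mathcal P(A)$ is constant. Let $\mathcal P$ be the partition defined by $|\omega_{\mu\nu}|=1$.

Given $\mu$, the variables $h'|y_\nu|$ are bounded and converge in probability to $t|\omega_{\mu\nu}|$. The second term of Eq. (21) therefore tends to

$$\sum_\mu w_\mu\ln\frac{\sum_\nu v^0_\nu\cosh(t\,\omega_{\mu\nu})}{\cosh t}\;\ge\;\sum_{B\in\mathcal P}w_B\ln\big[v_B^0+(1-v_B^0)\operatorname{sech}t\big].$$

Equality holds exactly when $\omega$ vanishes between different blocks.

The largest $|y_\nu|$ identifies the block of $\mu$ with probability tending to one. Fano's inequality then gives

$$I(A)=-\sum_{B\in\mathcal P}w_B\ln w_B+I(\mu;\Psi|B)+o(1).$$

The conditional information vanishes if $\mathcal P(A)=\mathcal P$. Otherwise Eq. (13) bounds it away from zero. Thus $\liminf(R-\Delta)\ge\Gamma_t(\mathcal P)$, with equality exactly when $\mathcal P(A)=\mathcal P$ and $\omega$ vanishes between blocks.

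Every partition attains equality: retain, in nearly equal numbers, all the types that are constant on its blocks. This proves (a).

(b) With $x=\cosh t-1$,

$$\Gamma_t(\mathcal P)=-\sum_Bw_B\ln w_B+\sum_\mu w_\mu\ln\frac{1+xv^0_{B_\mu}}{1+x}.$$

If $\mathcal P'$ strictly refines $\mathcal P$, then $\Gamma_t(\mathcal P')-\Gamma_t(\mathcal P)$ is positive at $t=0$ and strictly decreasing in $t$. The one-block partition has $\Gamma_t=0$. As $t\to\infty$, $\Gamma_t(\mathcal P)$ tends to $-\sum_Bw_B\ln(w_B/v_B^0)$, which only the finest partition minimises.

It follows that $t_1$ and $t_2$ are positive and finite. The one-block partition is the unique minimiser below $t_1$ and is not a minimiser above it. The finest partition is the unique minimiser above $t_2$ and is not a minimiser below it.

It remains to show that $t_1<t_2$. Let $t_0$ be the point at which the finest partition has $\Gamma_{t_0}=0$, so that the two extreme partitions tie. We will find a partition that beats both.

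Put $s=\operatorname{sech}t_0$ and $e^{\phi_\mu}=[s+(1-s)v^0_\mu]/w_\mu$, and relabel the memories so that $\phi_1\le\dots\le\phi_p$. For a set $B$ of memories, let $\bar\phi_B$ be the $w$-weighted mean of $\phi$ on $B$, and define

$$W(B)=\sum_{\mu\in B}w_\mu e^{\phi_\mu}-w_Be^{\bar\phi_B}.$$

Observe that $s+(1-s)v^0_B=\sum_{\mu\in B}w_\mu e^{\phi_\mu}-(|B|-1)s$. Merging the singletons of $B$ therefore changes $\Gamma_{t_0}$ by an amount with the sign of $W(B)-(|B|-1)s$. The tie at $t_0$ gives $W(\{1,\dots,p\})=(p-1)s$. In particular, the $\phi_\mu$ are not all equal.

The representation $e^\phi=\int e^y(\phi-y)_+\,dy$ yields

$$W(B)=\int e^y\min\Big\{\sum_{\mu\in B}w_\mu(\phi_\mu-y)_+,\ \sum_{\mu\in B}w_\mu(y-\phi_\mu)_+\Big\}\,dy .$$

For $\phi_j<y<\phi_{j+1}$, the only adjacent pair with a nonzero integrand is $\{j,j+1\}$, and its integrand is at most that of the full set. The inequality is strict for $y$ just above $\phi_j$ if $j\ge2$, and for $y$ just below $\phi_{j+1}$ if $j\le p-2$. Since $p\ge3$, at least one of these cases applies. Therefore

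$$\sum_{j=1}^{p-1}W(\{j,j+1\})<(p-1)s .$$

Some adjacent pair has $W<s$, and merging it makes $\Gamma_{t_0}$ negative. Hence $t_1<t_0<t_2$. ∎

By Proposition 1, the hypothesis of (b) holds almost surely for $p\ge3$ random memories. In this limit, **the optimum never passes directly from aligned to resolving mappings**. The intermediate mappings distinguish groups of memories while leaving the members of each group indistinguishable.

The resolution of such a mapping exceeds the aligned value by $-\sum_Bw_B\ln w_B$. At $t_1$ and $t_2$, mappings of different resolution thus have the same limiting mapping entropy. This is the kind of degeneracy reported in the inflection region of Ref. [6].

#### 3. The least mapping entropy curve

We finally let $n$ grow in proportion to $N$, and work directly with the empirical minimisers.

**Theorem 4.** *Let $p\ge2$, $\eta(m)<r<f$, and $n/N\to\kappa\in(0,1)$. In probability,*

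$$\frac1N\min_{|A|=n}S_{map}(A)\to(1-\kappa)\big[\eta(u_\kappa)-\eta(m)\big],\qquad u_\kappa=\max\Big\{0,\frac{a-\kappa m}{1-\kappa}\Big\}. \tag{22}$$

*If $\kappa<a/m$, the minimisers satisfy $K_{\mu\nu}/n\to0$ for all $\mu\neq\nu$.*

*Proof.* We evaluate the terms of Eq. (2) separately.

*Entropies.* By Lemma 1(a) and Eq. (10), $H(\pi)=N\eta(m)+o(N)$, and $\pi$ concentrates on $e^{N\eta(m)+o(N)}=o(L)$ states. Hence the total variation distance between $\hat\pi$ and $\pi$ tends to zero. The entropies of their marginals then differ by $o(N)$, uniformly in $A$.

Within distance $\delta$ of $me_\mu$, Eq. (7) gives $\pi\le Ce^{\beta N\delta^2/2}\,\mathbb P_m$. Since $\delta$ is arbitrary, Hoeffding's inequality shows that, uniformly in $A$, a state drawn from basin $\mu$ satisfies

$$y_\nu=\pm mK_{\mu\nu}+o(N)\quad\text{for all }\nu$$

with probability tending to one. Call such a $\Psi$ typical. By symmetry we consider only the plus sign.

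Counting typical states gives $H_S\le n\eta(m)+o(N)$. The analogous bound holds for the discarded neurons, and subadditivity forces equality in both. Thus, uniformly in $A$,

$$S_{map}=\sum_\Psi\hat P(\Psi)\ln\Omega(\Psi)-(N-n)\eta(m)+o(N).$$

*Lower bound.* By Eq. (10) and a union bound, for each $\epsilon>0$ all states with $|M|\ge N(a+\epsilon)$ are observed with high probability. Complete a typical $\Psi$ with discarded spins that are typical of $\mathbb P_u$. There are $e^{(N-n)\eta(u)+o(N)}$ such completions, and they have

$$M_\mu=N[\kappa m+(1-\kappa)u]+o(N),\qquad M_\nu=(m-u)K_{\mu\nu}+o(N)\quad(\nu\ne\mu).$$

For $u>u_\kappa$ they are all observed. Letting $u\downarrow u_\kappa$ gives the lower bound in Eq. (22).

Now suppose that $\kappa<a/m$, so that $0<u_\kappa<a$, and that $|K_{\mu\nu}|\ge\epsilon n$ for some pair. The component $M_\nu$ then keeps $|M|/N$ above $a$ for some $u$ strictly below $u_\kappa$. Since basin $\mu$ has positive weight, $S_{map}/N$ exceeds the value in Eq. (22) by a positive constant.

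*Upper bound.* If $\kappa\ge a/m$, the bound $\Omega\le2^{N-n}$ suffices. Otherwise, retain a fraction $\kappa+o(1)$ of every type. A typical $\Psi$ then has $(y_\nu)_\nu=N\kappa m\,e_\mu+o(N)$.

Apply Eq. (11) with $b=\operatorname{artanh}(u_\kappa)/a<\beta$. Counting completions at fixed $M$ as in Eq. (8), we get

$$\frac1N\ln\sum_{\sigma:\,\Psi_\sigma=\Psi}q(\sigma)\le\max_{x\ge0}\Big[b\kappa mx+(1-\kappa)\ln2\cosh(bx)-\frac{b(x^2+a^2)}2\Big]+o(1).$$

The derivative of the bracket is $b[\kappa m+(1-\kappa)\tanh(bx)-x]$. It is concave, positive at zero, and vanishes at $x=a$. The maximum is therefore attained at $a$, where it equals $(1-\kappa)\eta(u_\kappa)$.

Conditionally on one sampled state with projection $\Psi$, the expectation of $\Omega(\Psi)$ is at most $1+\sum_{\sigma:\Psi_\sigma=\Psi}q(\sigma)$. Markov's inequality gives $\ln\Omega\le N(1-\kappa)\eta(u_\kappa)+o(N)$ for all but a vanishing fraction of the sample. On the remainder, $\ln\Omega\le N\ln2$.

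This proves Eq. (22). Together with the strict lower bound above, it also proves the statement about the minimisers. ∎

## IV. Conclusions

The decimation regimes observed numerically in Ref. [6] have exact counterparts for the global minimisers in large networks. They arise because removing repetitions from a sample raises its effective temperature and changes the weights of the memories. The divergence $\Delta$ between the two sets of weights fixes the position of the crossover, and the entropy of the basin weights fixes the resolution gap.

These results bear on how the output of MEOW should be read. At any fixed subset size, the high-resolution regime disappears once $r>f$. The selected neurons therefore reflect the sample size as well as the network. Since $f>\ln2$, this dependence persists even for samples much larger than the state space.

Our analysis keeps $p$ fixed and assumes independent samples equilibrated within the basins. It does not cover extensive memory load, relaxation transients, or trapping in mixture states, so it is not a quantitative fit to the simulations at $N=100$. For example, Ref. [6] also finds a crossover for $p=2$. Under our two sampling schemes $\Delta=0$ in that case, and Theorems 2 and 4 place the crossover at a size that diverges with $N$. The existence of the intermediate regime is proved near the upper sampling threshold, whereas Theorems 2 and 4 hold throughout the window. Equation (3) remains valid for arbitrary data, and provides a starting point for treating transients.
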